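\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Res}{\operatorname{Res}}

\title[Ostafe's extension of the Ailon-Rudnick Theorem]{A short proof of Ostafe's extension of the Ailon-Rudnick Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ostafe has bounded the degree of $\gcd(h_1(f^n),h_2(g^m))$, uniformly in $n$ and $m$, for polynomials $f,g\in\C[T]$ that are multiplicatively independent modulo constants. We prove this theorem with one resultant and one limit, using no results on torsion points or on the geometry of curves. The proof gives the bound $2\deg h_1\deg h_2\deg f\deg g$ in place of an exponential one, and the multivariate version follows by restriction to a line. One degenerate case, in which no bound exists, has to be removed from the original statements.
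\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Bugeaud, Corvaja and Zannier~\cite{BCZ} showed that $\gcd(a^n-1,b^n-1)$ grows subexponentially when the integers $a,b\ge2$ are multiplicatively independent. For polynomials much more is true. By a theorem of Ailon and Rudnick~\cite{AR}, if $f,g\in\C[T]$ are nonconstant and multiplicatively independent, then all the polynomials $\gcd(f^n-1,g^n-1)$ divide a single nonzero polynomial.

Ostafe~\cite[Theorem~1.2]{Ost} made this uniform and replaced $T-1$ by arbitrary polynomials $h_1,h_2$. Writing $d_f$ for the degree of $f$, her bound for $f,g$ multiplicatively independent modulo constants is
\begin{equation}
\label{eq:Ost}
\deg\gcd\left(h_1(f^n),h_2(g^m)\right)\le d_{h_1}d_{h_2}\left(11(d_f+d_g)^2\right)^{\min(d_f,d_g)}.
\end{equation}
The difficulty of her proof lies in the estimate of Beukers and Smyth~\cite{BS} for the number of torsion points on a plane curve.

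A simpler route was found by Pakovich and Shparlinski~\cite{PS}, following a question of Corvaja, Masser and Zannier~\cite{CMZ}, who had treated the case $f=T$. They retain only the equations $|f(t)|=|g(t)|=1$, and show for rational functions $f,g$ that there are at most $(d_f+d_g)^2$ solutions, unless $f$ and $g$ are quotients of Blaschke products composed with a common rational function. Their proof uses the theorems of L\"uroth and B\'ezout, a bound for the number of singular points of a curve, and the existence of real parametrisations of real curves of genus zero. Orevkov and Pakovich~\cite{OP} lowered the count to $2d_fd_g$, both by this method and by a real B\'ezout theorem combined with a theorem of Cartwright, and determined the exceptional pairs of polynomials. One can also combine B\'ezout's theorem with Orevkov's theorem~\cite{Or} on the irreducibility of lemniscates. Each of these arguments leads to~\eqref{eq:Ost} after a separate estimate of multiplicities.

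From these works we take the idea of passing to absolute values and treating $\overline t$ as a second variable; the count $2d_fd_g$ of distinct solutions is that of~\cite{OP}. Our contribution is to dispense with the geometry. We eliminate the second variable by a resultant, and show that the resultant is nonzero by letting $t$ tend to a zero of $f^{d_g}/g^{d_f}$. This replaces both the classification of exceptional pairs and the irreducibility theorem. The resultant is moreover a polynomial in $f$ and $g$, and for this reason it also accounts for all multiplicities.

\subsection{Conventions and notation}

We write $d_F$ for the total degree of a nonzero polynomial $F$. For $f\in\C[T]$, the polynomial $\overline f$ is obtained by conjugating the coefficients of $f$. The numbering of results in~\cite{Ost} is that of the arXiv version of May 2015, and our comments refer to that version.

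\begin{definition}
Nonzero polynomials $F,G\in\C[X_1,\ldots,X_\ell]$ are \emph{multiplicatively independent} if $F^\nu G^\mu\ne1$ for all nonzero $(\nu,\mu)\in\Z^2$. They are \emph{multiplicatively independent modulo constants} if none of these products $F^\nu G^\mu$ is constant.
\end{definition}

If $F^\nu G^\mu$ is constant, then $\nu d_F+\mu d_G=0$. Hence independence modulo constants means exactly that $F$, $G$ and $F^{d_G}/G^{d_F}$ are all nonconstant.

\subsection{Our results: univariate case}

We prove the main theorem of~\cite{Ost} in the following sharper form.

\begin{theorem}
\label{thm:main}
Let $f,g,h_1,h_2\in\C[T]$ be nonzero, with $f,g$ multiplicatively independent modulo constants. If $h_1(0)=h_2(0)=0$, assume also that $f$ and $g$ are coprime. Then for all $n,m\ge1$,
$$
\deg\gcd\left(h_1(f^n),h_2(g^m)\right)\le 2d_{h_1}d_{h_2}d_fd_g.
$$
\end{theorem}

The coprimality assumption does not appear in~\cite{Ost}, but it is necessary. If $h_1(0)=h_2(0)=0$, then $\gcd(f,g)^{\min(n,m)}$ divides both $h_1(f^n)$ and $h_2(g^m)$, so the degree is unbounded unless $\gcd(f,g)=1$. For instance, with $h_1=h_2=f=T$, $g=T(T+1)$ and $n=m=100$, the two sides of~\eqref{eq:Ost} are $100$ and $99$. Since $2d_fd_g\le(d_f+d_g)^2$, Theorem~\ref{thm:main} gives~\eqref{eq:Ost} in every case in which a bound independent of $n,m$ exists.

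The same proof makes the Ailon-Rudnick Theorem explicit.

\begin{corollary}
\label{cor:AR}
Let $f,g\in\C[T]$ be nonconstant and multiplicatively independent. There is a nonzero $h\in\C[T]$ of degree at most $2d_fd_g$ such that $\gcd(f^n-1,g^m-1)\mid h$ for all $n,m\ge1$.
\end{corollary}

\subsection{Our results: multivariate case}

The next result is deduced without Hilbert's irreducibility theorem or the Kronecker substitution, both of which are used in~\cite{Ost}.

\begin{theorem}
\label{thm:multi}
Let $F,G\in\C[X_1,\ldots,X_\ell]$ be multiplicatively independent modulo constants, and let $h_1,h_2\in\C[T]$ be nonzero. If $h_1(0)=h_2(0)=0$, assume also that $F$ and $G$ are coprime. Then for all $n,m\ge1$,
$$
\deg\gcd\left(h_1(F^n),h_2(G^m)\right)\le 2d_{h_1}d_{h_2}d_Fd_G.
$$
\end{theorem}

Coprimality is necessary for the same reason as before. If $F$ and $G$ have degree at most $D$ in each variable, then $2d_Fd_G\le2\ell^2D^2$, which improves the factor $\left(44(D+1)^{2\ell}\right)^{(D+1)^\ell}$ of~\cite[Theorem~1.4]{Ost}.

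Theorems~1.3 and~1.5 of~\cite{Ost}, on products of several powers and on common zeros of $\ell+1$ polynomials, are separate results that we do not reprove.

\section{Preliminaries}

\subsection{A resultant}

Recall that the resultant of two polynomials of degrees $d,e\ge1$ is the Sylvester determinant, with $e$ rows formed from the coefficients of the first and $d$ rows from those of the second. When both leading coefficients are nonzero, it vanishes if and only if the polynomials have a common root. This is the only fact we quote.

\begin{lemma}
\label{lem:res}
Let $f,g\in\C[T]$ be multiplicatively independent modulo constants, let $r,s>0$, and put
$$
H(X,Y)=\Res_W\left(X\overline f(W)-r,\ Y\overline g(W)-s\right),\qquad h=H(f,g)\in\C[T].
$$
Then $h$ is nonzero, has degree at most $2d_fd_g$, and vanishes at every $t\in\C$ with $|f(t)|^2=r$ and $|g(t)|^2=s$.
\end{lemma}

\begin{proof}
Write $d=d_f$ and $e=d_g$. The Sylvester determinant shows that $\deg_XH\le e$ and $\deg_YH\le d$, so $\deg h\le2de$. If $f(t)g(t)\ne0$, then $h(t)=0$ if and only if there is $w\in\C$ with
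\begin{equation}
\label{eq:w}
f(t)\overline{f(w)}=r\qquad\text{and}\qquad g(t)\overline{g(w)}=s,
\end{equation}
the common root being $W=\overline w$. When $|f(t)|^2=r$ and $|g(t)|^2=s$, we may take $w=t$.

It remains to show that $h\ne0$. The rational function $u=f^e/g^d$ is nonconstant, and its numerator and denominator have the same degree. So $u$ is bounded near $\infty$ and has a zero $z\in\C$, which must be a zero of $f$. Suppose that $h=0$. Then for every $t\ne z$ close to $z$ we can choose a solution $w=w(t)$ of~\eqref{eq:w}, and it satisfies
$$
u(t)\overline{u(w)}=r^e/s^d.
$$
Let $t\to z$. Then $f(t)\to0$, so the first equation in~\eqref{eq:w} forces $w\to\infty$. Thus $u(w)$ stays bounded while $u(t)\to0$, which contradicts $r^e/s^d\ne0$.
\end{proof}

The last step works because~\eqref{eq:w} exchanges zeros and poles, and a polynomial has only one pole. The same feature is used in~\cite[Section~2.4]{OP} to single out the polynomials among the exceptional pairs, once those have been classified.

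\subsection{Multiplicities of zeros}

The following observation is implicit in~\cite[Section~2]{AR}.

\begin{lemma}
\label{lem:mult}
Let $f\in\C[T]$, $a\in\C^*$, $t\in\C$ and $n,k\ge1$. If $(T-t)^k$ divides $f^n-a$, then it divides $f-f(t)$.
\end{lemma}

\begin{proof}
We have $a=f(t)^n$, so $f^n-a=(f-f(t))\sum_{i=0}^{n-1}f^if(t)^{n-1-i}$. The value of the sum at $t$ is $nf(t)^{n-1}\ne0$.
\end{proof}

\section{Proofs of Main Results}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Split $h_1$ and $h_2$ into linear factors. The greatest common divisor of two products divides the product of the pairwise greatest common divisors of their factors. So it is enough to prove, for each root $a$ of $h_1$ and each root $b$ of $h_2$, that $\Delta=\gcd(f^n-a,g^m-b)$ satisfies
\begin{equation}
\label{eq:pair}
\deg\Delta\le2d_fd_g.
\end{equation}

Suppose that $ab\ne0$. Take $H$ and $h$ from Lemma~\ref{lem:res} with $r=|a|^{2/n}$ and $s=|b|^{2/m}$. Let $t$ be a zero of $\Delta$ of multiplicity $k$. Then $|f(t)|^2=r$ and $|g(t)|^2=s$, so $h(t)=0$. By Lemma~\ref{lem:mult}, applied to $f$ and to $g$,
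$$
h=H(f,g)\equiv H(f(t),g(t))=h(t)=0\pmod{(T-t)^k}.
$$
Hence $\Delta\mid h$, and~\eqref{eq:pair} follows since $h\ne0$.

If $a=0$ and $b\ne0$, then $\Delta$ has at most $d_f$ distinct zeros, each of multiplicity at most $d_g$ by Lemma~\ref{lem:mult}. The case $a\ne0$, $b=0$ is symmetric. If $a=b=0$, then $f$ and $g$ are coprime by assumption, and $\Delta=1$. \qed

\subsection{Proof of Corollary~\ref{cor:AR}}

Suppose first that $f,g$ are multiplicatively independent modulo constants. For $a=b=1$, Section~\ref{sec:proof} gives $\Delta\mid h$ with $r=s=1$, and this $h$ does not depend on $n,m$.

Otherwise $f^\nu g^\mu=c$ for some nonzero $(\nu,\mu)\in\Z^2$ and some $c\in\C^*$, which is not a root of unity since $f,g$ are multiplicatively independent. Then $f(t)$ and $g(t)$ are never both roots of unity, and we take $h=1$. \qed

\subsection{Proof of Theorem~\ref{thm:multi}}

Write $d=d_F$ and $e=d_G$. As in Section~\ref{sec:proof}, it is enough to show that $E=\gcd(F^n-a,G^m-b)$ has degree at most $2de$ whenever $(a,b)\ne(0,0)$.

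Choose $p,v\in\C^\ell$ such that the homogeneous parts of top degree of $F$, $G$ and $E$ do not vanish at $v$, and
\begin{equation}
\label{eq:line}
F(p)^eG(p+v)^d\ne F(p+v)^eG(p)^d.
\end{equation}
This is possible because each condition is the nonvanishing of a nonzero polynomial in $(p,v)$; for~\eqref{eq:line} we use that $F^e/G^d$ is nonconstant.

The polynomials $f=F(p+Tv)$ and $g=G(p+Tv)$ have degrees $d$ and $e$, and $f^e/g^d$ is nonconstant by~\eqref{eq:line}. So $f,g$ are multiplicatively independent modulo constants. The polynomial $E(p+Tv)$ has the same degree as $E$ and divides both $f^n-a$ and $g^m-b$. The proof of~\eqref{eq:pair} for $(a,b)\ne(0,0)$ did not use coprimality, so $\deg E\le2de$. \qed

\section{Final Comments and Questions}

\subsection{Sharpness}

For $f=T$, $g=T+1$ and $r=s=1$, Lemma~\ref{lem:res} gives $H=XY-X+Y$ and
$$
h=T^2+T+1=\gcd\left(T^6-1,(T+1)^6-1\right).
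$$
Thus the constant $2$ cannot be lowered in any of our results. For large degrees the true order of growth is less clear.

\begin{question}
Can the bound $2d_fd_g$ in Corollary~\ref{cor:AR} be replaced by one that is linear in $d_f+d_g$?
\end{question}

\subsection{Rational functions}

Lemma~\ref{lem:res} does not extend to all pairs of rational functions. The functions $T$ and $(2T-1)/(2-T)$ are multiplicatively independent modulo constants, yet both have absolute value $1$ on the whole unit circle. Such pairs are the exceptional ones of~\cite{PS,OP}, and for them absolute values alone cannot bound the number of common zeros.

\end{document}
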